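\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Beam stabilization by passive control]{An Euler-Bernoulli beam with passive boundary control: exponential stability and its limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an inhomogeneous Euler-Bernoulli cantilever with tip mass and moment of inertia, and controllers that measure only the velocity and the angular velocity of the tip. The known controllers of this kind give at best polynomial decay, and exponential stabilization is commonly regarded as impossible. We prove that it \emph{is} possible, in the energy norm and by a passive device: an infinite array of tuned mass dampers of arbitrarily small total mass. Its finite truncations give exponential decay at a fixed rate, up to a remainder of order $N^{-2}$ for $N$ dampers.

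In the second part we characterize the conservative linear systems that can be stabilized exponentially by passive output feedback. This is possible if and only if it is possible by any linear feedback, and if and only if a bounded multiplier exists. For one input the criterion is the boundedness of an explicit matrix, which is Muckenhoupt's $A_2$ condition when the spectral gaps are bounded above and below. Finally, if the beam is controlled by a torque alone, we show that passive controllers attain the decay rate $t^{-\alpha}$ exactly for $\alpha<4$.
\end{abstract}

\maketitle

\section{Model}

A clamped Euler-Bernoulli beam (EBB) carrying a rigid body, also called the SCOLE model, describes flexible masts of spacecraft, wind turbine towers, and piezoelectric actuators with a payload. Its stabilization has been studied since the work of Littman and Markus \cite{LM}. Static feedback of the tip velocities yields asymptotic, but not exponential stability \cite{LM,Rao}. Exponential decay was obtained by feeding back higher order traces such as $u_{xxxt}(t,L)$ \cite{Rao,CM,Guo}, but these are hard to measure.

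Kugi and Thull \cite{KT} therefore designed a passive dynamic controller that uses only low order measurements. Mileti\'c and Arnold \cite{MA} proved that the resulting system is not exponentially stable, and described this as the cost of a realizable design. Later work has dealt with nonlinear controllers \cite{MSAK,PS} and with polynomial rates. Fkirine and Paunonen obtained the energy decay $o(t^{-1})$ for classical solutions under static feedback and with one tuned mass damper \cite{FP1} (see also \cite{Zhou}), and polynomial decay with an observer-based controller \cite{FP2}.

The reason for not expecting more is compactness. The controls act on the tip body, so the input operator is bounded and of finite rank. Hence neither a bounded feedback \cite{Gibson} nor square integrable controls \cite{Liu,TWX} can stabilize the beam exponentially.

The first goal of this paper is to show that low order measurements and passivity are nevertheless compatible with exponential stability. The second goal is to determine for which conservative systems such a controller exists.

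The beam has length $L$, and its deflection $u(t,x)$ satisfies
\begin{align}
\mu(x)u_{tt}+(\Lambda(x)u_{xx})_{xx}&=0,\qquad 0<x<L,\label{m1}\\
u(t,0)=u_x(t,0)&=0,\\
Ju_{xtt}(t,L)+(\Lambda u_{xx})(t,L)+k_1u_x(t,L)&=f_1(t),\\
Mu_{tt}(t,L)-(\Lambda u_{xx})_x(t,L)+k_2u(t,L)&=f_2(t).\label{m4}
\end{align}
The density $\mu$ and the flexural rigidity $\Lambda$ are positive functions in $C^4[0,L]$. The tip body has mass $M>0$ and moment of inertia $J>0$, and $k_1,k_2\ge0$ are spring constants. The inputs are the torque $f_1$ and the force $f_2$. The measurements are $y_1=u_{xt}(t,L)$ and $y_2=u_t(t,L)$.

We attach $N\in\mathbb N\cup\{\infty\}$ tuned mass dampers to the tip. The $j$-th damper has mass $m_j$, frequency $\nu_j>0$, and position $q_j$. The control law reads
\begin{equation}\label{law}
\begin{aligned}
&(q_j)_{tt}+2\sigma\big((q_j)_t-u_t(t,L)\big)+\nu_j^2\big(q_j-u(t,L)\big)=0,\qquad j\le N,\\
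&f_1=-d_1y_1,\qquad f_2=-d_2y_2-\sum_{j\le N}m_j(q_j)_{tt},
\end{aligned}
\end{equation}
with $\sigma>0$ and $d_1,d_2\ge0$. In the variables $r_j=q_j-u(t,L)$ and $p_j=(q_j)_t$ the dampers are driven by $y_2$ alone. With $\omega_j$ denoting the eigenfrequencies of the uncontrolled beam, we assume
\begin{equation}\label{tuning}
m_j\asymp j^{-2},\qquad \sup_j|\nu_j-\omega_j|<\infty .
\end{equation}
For example, $m_j=\varepsilon j^{-2}$ and $\nu_j=\omega_j$ are allowed for every $\varepsilon>0$. For finite $N$ and $d_1,d_2>0$, \eqref{law} is a finite dimensional, strictly positive real controller of the form used in \cite{KT,MA}.

The choice \eqref{tuning} has a simple motivation. The $n$-th mode has a frequency of order $n^2$ and a tip amplitude of order $n^{-1}$. A resonant mass $m_n$ therefore exchanges energy with it at a rate of order $n\sqrt{m_n}$. This rate stays away from zero for a \emph{summable} sequence of masses. Arrays of tuned dampers are familiar in engineering \cite{IX}, and a related interaction across a point mass occurs for two coupled beams in \cite{CZ}.

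For general conservative systems, the classical results on exponential stabilization by collocated feedback rest on exact controllability with $L^2$ inputs \cite{Liu,CW}. Fredholm backstepping does not need this property: under power-type bounds on the modal data it yields unbounded stabilizing feedbacks, see Hayat and Loko \cite{HL} and the references there. These feedbacks use the full state and are not designed to be passive, and the conditions are only sufficient. Our criterion is necessary and sufficient. Its proof uses the classical theory of dissipative extensions \cite{Ph} and of extensions to a larger space \cite{St}. The new step is a cascade of two copies of the plant, whose energies add up to the original one.

In \S\ref{s2} we prove exponential decay for \eqref{m1}--\eqref{law} (Theorem \ref{T1}). In \S\ref{s3} we characterize stabilizability by passive controllers, first in general (Theorem \ref{T2}) and then explicitly for one input (Theorem \ref{T3}). In \S\ref{s4} we determine the decay rates attainable with a torque alone (Theorem \ref{T4}). Two longer proofs are given in the appendices.

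\section{Exponential decay}\label{s2}

All spaces are complex, and inner products are linear in the first argument. We write $a\lesssim b$ for $a\le Cb$ with a constant independent of the running parameters, and $a\asymp b$ for $a\lesssim b\lesssim a$.

We begin with the usual setting for the beam. Let $V=\{u\in H^2(0,L):u(0)=u'(0)=0\}$ and $H=\C\times\C\times L^2(0,L)$, with the norms
\[
\|u\|_V^2=\int_0^L\Lambda|u''|^2dx+k_1|u'(L)|^2+k_2|u(L)|^2,
\]
\[
\|(y_1,y_2,v)\|_H^2=J|y_1|^2+M|y_2|^2+\int_0^L\mu|v|^2dx .
\]
The embedding $u\mapsto(u'(L),u(L),u)$ of $V$ into $H$ is dense and compact. On the energy space $\HH=V\times H$, the system \eqref{m1}--\eqref{m4} takes the form
\[
z_t=A_0z+B_1f_1+B_2f_2,\qquad y_i=B_i^*z .
\]
Here $A_0$ is skew-adjoint with compact resolvent, and $B_1,B_2:\C\to\HH$ are bounded.

Let $0<\omega_1\le\omega_2\le\dots$ and $\varphi_n$ be the frequencies and the real, $H$-orthonormal eigenfunctions of
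\begin{equation}\label{ev}
\begin{aligned}
&(\Lambda\varphi'')''=\omega^2\mu\varphi,\qquad \varphi(0)=\varphi'(0)=0,\\
&(\Lambda\varphi'')(L)=(J\omega^2-k_1)\varphi'(L),\qquad
(\Lambda\varphi'')'(L)=-(M\omega^2-k_2)\varphi(L).
\end{aligned}
\end{equation}
Put $\omega_{-n}=-\omega_n$. The vectors $e_l=2^{-1/2}(\varphi_{|l|}/(i\omega_l),\varphi_{|l|})$, $l\in\mathbb Z\setminus\{0\}$, form an orthonormal basis of $\HH$. They satisfy $A_0e_l=i\omega_le_l$ and
\[
B_1^*e_l=2^{-1/2}\varphi_{|l|}'(L),\qquad B_2^*e_l=2^{-1/2}\varphi_{|l|}(L).
\]
The following facts are essentially known (cf.\ \cite{Guo,MA}). A proof is included in Appendix A.

\begin{lemma}\label{spec}
\begin{enumerate}
\item[(a)] No eigenfunction satisfies $\varphi(L)=\varphi'(L)=0$. If $k_2=0$, then no eigenfunction satisfies $\varphi'(L)=0$.
\item[(b)] We have $\omega_n\asymp n^2$. There is $n_0$ such that, for $n\ge n_0$ and all $j\ge1$,
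\[
|\omega_n-\omega_j|\gtrsim|n^2-j^2|,\qquad |\varphi_n(L)|\asymp n^{-1},\qquad |\varphi_n'(L)|\asymp n^{-2}.
\]
\end{enumerate}
\end{lemma}

We shall also use three elementary bounds for $n\ge2$, obtained by splitting the sums at $j=n/2$:
\begin{equation}\label{sums}
\sum_{j\ne n}\frac1{|n^2-j^2|}\lesssim\frac{\log n}{n},\qquad
\sum_{j\ne n}\frac{j^{-2}}{|n^2-j^2|}\lesssim\frac1{n^2},\qquad
\sum_{j\ne n}\frac{j^{-2}}{(n^2-j^2)^2}\lesssim\frac1{n^4}.
\end{equation}

Next we add the dampers. Let $H_N$ be the product of $H$ and the sequence space with squared norm $\sum_{j\le N}m_j|p_j|^2$. Let $V_N$ consist of the pairs $(u,q)$ with $u\in V$ and
\[
\|(u,q)\|_{V_N}^2:=\|u\|_V^2+\sum_{j\le N}m_j\nu_j^2|q_j-u(L)|^2<\infty .
\]
Since $\sum m_j<\infty$ and $\inf\nu_j>0$, the space $V_N$ is densely embedded in $H_N$, with an embedding constant independent of $N$. We write the elements of $\HH_N=V_N\times H_N$ as $Z=(z,r,p)$ with $z\in\HH$. Then
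\[
\|Z\|^2=\|z\|^2+\sum_{j\le N}m_j\big(\nu_j^2|r_j|^2+|p_j|^2\big)
\]
is twice the total mechanical energy.

The pair $V_N\subset H_N$ defines the skew-adjoint generator $\A_N^0$ of the undamped coupled system, and $\|(\A_N^0)^{-1}\|\lesssim1$. By its variational definition, every $Z\in D(\A_N^0)$ has $z\in D(A_0)$, and $\A_N^0Z=(\dot z,\dot r,\dot p)$ satisfies
\begin{equation}\label{A0N}
\dot r_j=p_j-B_2^*z,\qquad \dot p_j=-\nu_j^2r_j,\qquad
\dot z=A_0z-B_2\sum_{j\le N}m_j\dot p_j .
\end{equation}
The last sum converges absolutely by the Cauchy-Schwarz inequality. The damping is the operator $\mathcal D_N\ge0$ given by
\[
\ip{\mathcal D_NZ}{Z}=d_1|B_1^*z|^2+d_2|B_2^*z|^2+2\sigma\sum_{j\le N}m_j|p_j-B_2^*z|^2 .
\]
It is bounded uniformly in $N$. Hence \eqref{m1}--\eqref{law} reads $Z_t=\A_NZ$ with $\A_N=\A_N^0-\mathcal D_N$, and $\A_N$ generates a contraction semigroup on $\HH_N$.

\begin{theorem}\label{T1}
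Assume \eqref{tuning}. Assume also that $d_1>0$, or that no eigenfunction of \eqref{ev} vanishes at $x=L$. Then there are $C,\gamma>0$ such that
\[
\|e^{t\A_\infty}\|\le Ce^{-\gamma t},\qquad t\ge0 .
\]
Moreover, for all $N\in\mathbb N$, $Z_0\in D(\A_N)$, and $t\ge0$,
\begin{equation}\label{trunc}
\|e^{t\A_N}Z_0\|\le Ce^{-\gamma t}\|Z_0\|+CN^{-2}\|\A_NZ_0\| .
\end{equation}
\end{theorem}

The main step is the following resolvent bound, where $\omega_\infty:=\infty$. Its proof is deferred to Appendix B.

\begin{lemma}\label{res}
Under the assumptions of Theorem \ref{T1} there is $K>0$ such that $\|(is-\A_N)^{-1}\|\le K$ for all $N\in\mathbb N\cup\{\infty\}$ and all real $s$ with $|s|\le\omega_N$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T1}]
We use a cut-off in time, as in \cite{BZ}. Let $Z_0\in D(\A_N)$ and $Z(t)=e^{t\A_N}Z_0$. Put $\tau=2\pi(K+1/\omega_1)$ and
\[
W(t)=\sqrt2\sin(\pi t/\tau)Z(t)\quad\text{on }[0,\tau],
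\]
extended by zero. Set $G=W_t-\A_NW$. Since $\|Z(t)\|$ and $\|\A_NZ(t)\|$ do not increase, the norms in $L^2(\R;\HH_N)$ satisfy
\[
\|W\|\ge\tau^{1/2}\|Z(\tau)\|,\quad \|G\|\le\pi\tau^{-1/2}\|Z_0\|,\quad
\|W_t\|\le\|G\|+\tau^{1/2}\|\A_NZ_0\| .
\]
The Fourier transforms obey $(is-\A_N)\hat W=\hat G$. Splitting at $|s|=\omega_N$ and using Plancherel's theorem gives $\|W\|\le K\|G\|+\omega_N^{-1}\|W_t\|$. Hence
\[
\|Z(\tau)\|\le\tfrac12\|Z_0\|+\omega_N^{-1}\|\A_NZ_0\| .
\]
Iteration yields $\|Z(t)\|\le2^{1-t/\tau}\|Z_0\|+2\omega_N^{-1}\|\A_NZ_0\|$. Since $\omega_N\asymp N^2$, this is \eqref{trunc}. For $N=\infty$ the last term is absent, and the estimate extends to all $Z_0$ by density.
\end{proof}

\begin{remark}
For $d_1=d_2=0$ the dampers alone stabilize the beam, provided that no eigenfunction vanishes at $x=L$. This condition is then also necessary, as such a mode would not move the dampers. For the homogeneous beam with $k_1=k_2=0$ it excludes only a discrete set of values of $J$ \cite{FP1,Zhou}.
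\end{remark}

\begin{remark}
Theorem \ref{T1} is consistent with the negative results of \S1. For finite $N$ the damping has finite rank, so the remainder in \eqref{trunc} cannot be dropped. For $N=\infty$ the force is continuous in time if $Z_0\in D(\A_\infty)$, but its $L^2$ norm is not controlled by the initial energy. For finite energy data, the force exerted by the dampers is the distributional derivative of the continuous function $-\sum m_jp_j$.
\end{remark}

\begin{remark}
If $z_0\in D(A_0)$ and the dampers initially move with the tip ($r_j=0$, $p_j=B_2^*z_0$), then $\|\A_NZ_0\|\lesssim\|A_0z_0\|$ uniformly in $N$. The energy is non-increasing for any choice of the $\nu_j$. We claim the exponential rate only under the tuning condition \eqref{tuning}.
\end{remark}

\section{Passive stabilization of conservative systems}\label{s3}

In this section $\HH$ and $U$ are arbitrary Hilbert spaces, and $A_0$ is any skew-adjoint operator on $\HH$. Let $\HH_{-1}$ be the dual of $D(A_0)$ with pivot space $\HH$. We assume that $B:U\to\HH_{-1}$ is bounded, injective, and has closed range. This covers boundary control, and no admissibility of $B$ is required. The plant is
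\begin{equation}\label{plant}
z_t=A_0z+Bf,\qquad y=B^*(z-Ef)+Gf,
\end{equation}
where $E=A_0(1-A_0^2)^{-1}B$ and $G$ is a bounded skew-adjoint operator on $U$. If $A_0z+Bf\in\HH$, then $z-Ef\in D(A_0)$, and a direct computation gives the power balance
\begin{equation}\label{power}
\re\ip{A_0z+Bf}{z}=\re\ip fy .
\end{equation}
If $B$ maps into $\HH$, as for the beam, the choice $G=B^*E$ gives $y=B^*z$.

\subsection{Passive controllers}

\begin{definition}\label{def}
A \emph{passive controller} consists of a Hilbert space $\HH_c$ and a linear space $\mathcal K$ of quadruples $(\zeta,\dot\zeta,y,f)\in\HH_c^2\times U^2$ satisfying
\[
\re\ip{\dot\zeta}{\zeta}\le-\re\ip fy .
\]
Its closed loop on $\HH\oplus\HH_c$ is given by $\A(z,\zeta)=(A_0z+Bf,\dot\zeta)$, whenever $A_0z+Bf\in\HH$ and $(\zeta,\dot\zeta,y,f)\in\mathcal K$ with $y$ from \eqref{plant}. We call $\A$ a \emph{passive closed loop} if it is the generator of a $C_0$-semigroup.
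\end{definition}

Such a controller communicates with the plant only through $y$ and $f$. The definition includes \eqref{law} and the controller of \cite{KT}. All passive closed loops can be described by the operator
\[
S=A_0|_{D(S)},\qquad D(S)=\{w\in D(A_0):B^*w=0\},
\]
which represents the plant with vanishing input and output. It is closed and skew-symmetric, but need not be densely defined. We identify $\HH$ with $\HH\oplus\{0\}$.

\begin{lemma}\label{ext}
An operator $\A$ on $\HH\oplus\HH_c$ is a passive closed loop if and only if it extends $S$ and generates a contraction semigroup.
\end{lemma}

\begin{proof}
A passive closed loop is dissipative by \eqref{power}. It extends $S$ because $0\in\mathcal K$.

Conversely, let $\A\supset S$ generate a contraction semigroup, and let $Z=(z,\zeta)\in D(\A)$ and $w\in D(S)$. The expression $\re\ip{\A(Z+\lambda w)}{Z+\lambda w}$ is real-affine in $\lambda\in\C$ and nonpositive. So it is constant, which means
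\begin{equation}\label{green}
\ip{\A Z}{w}=-\ip{Z}{Sw}.
\end{equation}
Write $\A Z=(\dot z,\dot\zeta)$. By \eqref{green}, $\dot z-A_0z\in\HH_{-1}$ annihilates $\ker B^*$, so it equals $Bf$ for a unique $f$. Let $\mathcal K$ consist of all quadruples $(\zeta,\dot\zeta,y,f)$ obtained in this way. It is passive by \eqref{power}.

If $z'$ is another plant state with $A_0z'+Bf\in\HH$ and the same output $y$, then $z'-z\in D(S)$. Hence $(z',\zeta)\in D(\A)$ and $\A(z',\zeta)=(A_0z'+Bf,\dot\zeta)$. Thus the closed loop of $\mathcal K$ is exactly $\A$.
\end{proof}

We also need the following form of Phillips' theorem \cite{Ph}.

\begin{lemma}\label{phil}
Every closed dissipative operator $T$ in a Hilbert space, densely defined or not, extends to the generator of a contraction semigroup on the same space.
\end{lemma}

\begin{proof}
The range $Y$ of $1-T$ is closed. Define $F=(1+T)(1-T)^{-1}$ on $Y$ and $F=0$ on $Y^\perp$. This is a contraction. If $Fz=-z$, then $\|Fz\|=\|z\|$ forces $z=(1-T)w\in Y$, and then $2w=(1+F)z=0$. So $1+F$ is injective. Since $F$ is a contraction, $1+F^*$ is injective as well.

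Therefore $\tilde T=(F-1)(F+1)^{-1}$ is densely defined. It is dissipative, it extends $T$, and $1-\tilde T=2(1+F)^{-1}$ is onto. The Lumer-Phillips theorem applies.
\end{proof}

\subsection{A multiplier criterion}

We compare passive controllers with a much larger class. A \emph{linear closed loop} is any generator $\A$ of a $C_0$-semigroup on a Hilbert space $\HH\oplus\HH_c$ with the following property: for each $(z,\zeta)\in D(\A)$, the first component of $\A(z,\zeta)$ equals $A_0z+Bf$ for some $f\in U$. The feedback may be dynamic, active, and unbounded, and it may use the full state.

\begin{theorem}\label{T2}
The following statements are equivalent.
\begin{enumerate}
\item[(a)] There is an exponentially stable passive closed loop.
\item[(b)] There is an exponentially stable linear closed loop.
\item[(c)] There is a bounded self-adjoint operator $Q$ on $\HH$ with
\begin{equation}\label{mult}
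\re\ip{Sw}{Qw}\le-\|w\|^2,\qquad w\in D(S).
\end{equation}
\end{enumerate}
In this case $Q$ can be chosen so that equality holds in \eqref{mult}.
\end{theorem}

Condition (c) is an abstract multiplier inequality. It has to be checked only on states with vanishing input and output, so no sign condition on boundary terms is involved.

The controller is constructed as follows. Suppose that $Q=Q^*$ and $\Delta\ge0$ are bounded operators on $\HH$ with
\begin{equation}\label{QD}
\|Q\|\le\tfrac14,\qquad \re\ip{Sw}{Qw}=-\ip{\Delta w}{w},\quad w\in D(S).
\end{equation}
Put $P_\pm=\frac12\pm Q$, and let $\HH_\pm$ be $\HH$ with the equivalent inner product $\ip{P_\pm\,\cdot}{\cdot}$. By \eqref{QD}, the closed operators
\[
S_\pm=S\pm P_\pm^{-1}\Delta
\]
are skew-symmetric in $\HH_\pm$. By Lemma \ref{phil} they extend to generators $A_\pm$ of contraction semigroups on $\HH_\pm$. On $\HH_+\oplus\HH_-$ we define
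\begin{equation}\label{casc}
\A\begin{bmatrix}z^+\\ z^-\end{bmatrix}
=\begin{bmatrix}A_+z^+-P_+^{-1}\Delta z^+\\ A_-z^-+P_-^{-1}\Delta(2z^+-z^-)\end{bmatrix},
\qquad D(\A)=D(A_+)\times D(A_-).
\end{equation}
Since $P_++P_-=1$, the map $z\mapsto(z,z)$ embeds $\HH$ \emph{isometrically} into $\HH_+\oplus\HH_-$. We identify $\HH$ with this diagonal and let $\HH_c$ be its orthogonal complement.

\begin{lemma}\label{two}
The operator \eqref{casc} is a passive closed loop, and
\begin{equation}\label{diss}
\re\ip{\A Z}{Z}\le-\|\Delta^{1/2}(z^+-z^-)\|^2,\qquad Z=(z^+,z^-)\in D(\A).
\end{equation}
\end{lemma}

\begin{proof}
Since $A_\pm$ are dissipative,
\[
\re\ip{\A Z}{Z}\le-\ip{\Delta z^+}{z^+}+2\re\ip{\Delta z^+}{z^-}-\ip{\Delta z^-}{z^-},
\]
which is \eqref{diss}. So $\A$ is a dissipative bounded perturbation of $A_+\oplus A_-$, and it generates a contraction semigroup. For $w\in D(S)$ we have $A_\pm w=Sw\pm P_\pm^{-1}\Delta w$, and hence $\A(w,w)=(Sw,Sw)$. Now apply Lemma \ref{ext}.
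\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Clearly (a) implies (b).

Assume (b). For $w\in D(S)$ and $Z=(z,\zeta)\in D(\A)$ we have
\[
\ip{\A Z}{w}=\ip{A_0z+Bf}{w}=-\ip{Z}{Sw}.
\]
Hence $\A^*$ extends $-S$. Define a bounded self-adjoint operator $Q$ on $\HH$ by
\[
\ip{Qz}{z}=-2\int_0^\infty\|e^{t\A^*}z\|^2dt .
\]
The Lyapunov equation for $\A^*$ gives \eqref{mult}.

Assume (c). We first obtain equality. Let $P=Q+\|Q\|+1$ and $\eta=1/\|P\|$. Then $S+\eta$ is dissipative for the equivalent inner product $\ip{P\,\cdot}{\cdot}$. By Lemma \ref{phil}, $S$ extends to the generator $\tilde S$ of an exponentially stable semigroup on $\HH$. The operator $2\int_0^\infty e^{t\tilde S^*}e^{t\tilde S}dt$ satisfies \eqref{mult} with equality.

After multiplication by a small $\varepsilon>0$, this operator satisfies \eqref{QD} with $\Delta=\varepsilon$. The passive closed loop \eqref{casc} is block triangular with a bounded off-diagonal entry. Its diagonal entries are $A_\pm-\varepsilon P_\pm^{-1}$. Since $P_\pm\le1$, they generate semigroups on $\HH_\pm$ of norm at most $e^{-\varepsilon t}$. Therefore $\|e^{t\A}\|\lesssim(1+t)e^{-\varepsilon t}$, which proves (a).
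\end{proof}

\subsection{Systems with one input}

For $U=\C$ the criterion becomes explicit. No assumption on the spectrum of $A_0$ is needed in part (a) below.

\begin{theorem}\label{T3}
Let $U=\C$.
\begin{enumerate}
\item[(a)] The statements of Theorem \ref{T2} hold if and only if $\HH$ has an orthonormal basis $(e_n)$ with $A_0e_n=i\omega_ne_n$, the $\omega_n$ are distinct, $b_n:=|B^*e_n|>0$ for all $n$, and the matrix
\begin{equation}\label{Gamma}
\Gamma_{nl}=\frac1{\omega_n-\omega_l}\Big(\frac{b_n}{b_l}+\frac{b_l}{b_n}\Big)\quad(n\ne l),\qquad\Gamma_{nn}=0,
\end{equation}
is bounded on $\ell^2$.
\item[(b)] If the index set is $\mathbb Z$, $b_n>0$, and $\omega_{n+1}-\omega_n\asymp1$, then $\Gamma$ is bounded if and only if
\begin{equation}\label{A2}
\sup_I\Big(\frac1{|I|}\sum_{n\in I}b_n^2\Big)\Big(\frac1{|I|}\sum_{n\in I}b_n^{-2}\Big)<\infty,
\end{equation}
where $I$ runs over all finite intervals in $\mathbb Z$.
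\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $Q$ satisfy \eqref{mult} with equality. Since $\re\ip{isw}{Qw}=0$ for real $s$, we have
\[
\|w\|\le\|Q\|\,\|(S-is)w\|,\qquad w\in D(S).
\]
So $B^*$ is injective on each spectral subspace of $A_0$ that belongs to an interval of length at most $1/\|Q\|$. These subspaces thus have dimension at most one. Hence the spectrum is discrete and simple, and $b_n>0$.

Choose the phases so that $B^*e_n=b_n$, and let $Q_{nl}=\ip{Qe_l}{e_n}$. For finitely supported $w=\sum w_ne_n\in D(S)$,
\begin{equation}\label{comm}
2\re\ip{Sw}{Qw}=-i\sum_{n,l}(\omega_n-\omega_l)Q_{nl}\,w_l\overline{w_n}.
\end{equation}
Taking $w=e_n/b_n-e_l/b_l$ gives $\operatorname{Im}Q_{nl}=\Gamma_{nl}$. The entrywise imaginary part of a bounded matrix is bounded, so $\Gamma$ is bounded.

We prove the converse in a slightly more general form, for use in \S\ref{s4}. Let $\Delta=\operatorname{diag}(\delta_n)\ge0$ be bounded, and suppose that the Hermitian matrix
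\begin{equation}\label{Qd}
Q_{nl}=\frac{i}{\omega_n-\omega_l}\Big(\delta_n\frac{b_l}{b_n}+\delta_l\frac{b_n}{b_l}\Big)\quad(n\ne l),\qquad Q_{nn}=0,
\end{equation}
is bounded. For finitely supported $w\in D(S)$ we have $\sum_{l\ne n}b_lw_l=-b_nw_n$. So \eqref{comm} yields
\[
\re\ip{Sw}{Qw}=\re\sum_n\frac{\delta_n\overline{w_n}}{b_n}\sum_{l\ne n}b_lw_l=-\ip{\Delta w}{w}.
\]
Since $B^*$ is a continuous functional on $D(A_0)$, these $w$ are dense in $D(S)$ in the graph norm. Hence the identity holds on $D(S)$. For $\delta_n=1$ we have $Q=i\Gamma$, and we obtain \eqref{mult}.

(b) Let $\Gamma$ be bounded, and put $\beta_\pm(I)=\sum_{n\in I}b_n^{\pm2}$. Let $I'$ be the interval of length $|I|$ that follows $I$. For $n\in I'$ and $l\in I$ we have $\Gamma_{nl}\gtrsim|I|^{-1}(b_l/b_n+b_n/b_l)$. Testing $\Gamma$ with the vectors $(b_l^{\pm1})_{l\in I}$ and $(b_n^{\mp1})_{n\in I'}$ gives $\beta_\pm(I)\beta_\mp(I')\lesssim|I|^2$. We multiply these two inequalities and use $\beta_+(I')\beta_-(I')\ge|I|^2$ to get \eqref{A2}.

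Conversely, assume \eqref{A2}. The step function equal to $b_n^{-2}$ on $[\omega_n,\omega_{n+1})$ is then an $A_2$ weight on $\R$. So the Hilbert transform and the Hardy-Littlewood maximal operator $\mathfrak M$ are bounded on the corresponding weighted $L^2$ space \cite{HMW}.

Given a finitely supported sequence $(g_l)$, let $g$ be the step function with integral $g_l$ over $[\omega_l,\omega_{l+1})$. For $t$ in the middle third of $[\omega_n,\omega_{n+1})$,
\[
\Big|\sum_{l\ne n}\frac{g_l}{\omega_n-\omega_l}-\mathrm{p.v.}\!\int\frac{g(s)}{t-s}\,ds\Big|
\lesssim\sum_l\frac{|g_l|}{1+|n-l|^2}\lesssim\mathfrak Mg(t).
\]
Hence the kernel $1/(\omega_n-\omega_l)$ is bounded on $\ell^2(b_n^{-2})$. Equivalently, the matrix $T_{nl}=b_l/(b_n(\omega_n-\omega_l))$, $T_{nn}=0$, is bounded on $\ell^2$. Finally, $\Gamma=T-T^\top$.
\end{proof}

\begin{remark}
For $\omega_n=n$ and $b_n\asymp(1+|n|)^{-\alpha}$, exponential stabilization is possible exactly for $|\alpha|<\frac12$. Exact controllability with $L^2$ inputs fails for every $\alpha>0$. A string with a tip mass has $b_n\asymp(1+|n|)^{-1}$ and satisfies the gap condition of (b). So no linear feedback stabilizes it exponentially in the energy norm, in contrast to the beam.
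\end{remark}

\section{Torque control: optimal decay}\label{s4}

We return to the beam and let $f_2=0$, so that $B=B_1$. We assume that no eigenfunction of \eqref{ev} satisfies $\varphi'(L)=0$. This is necessary even for asymptotic stability, and it holds if $k_2=0$ by Lemma \ref{spec}(a). The eigenvalues are then simple. After a choice of signs, $b_l=B_1^*e_l$ is positive and $b_l\asymp|l|^{-2}$.

Static feedback gives $\|e^{t\A}(1-\A)^{-1}\|=O(t^{-1/2})$ \cite{FP1}. The next theorem identifies what the best passive controller can achieve. Its necessity part is in the spirit of the Bode-Fano bounds of circuit theory \cite{Fano}.

\begin{theorem}\label{T4}
For the beam with torque control the following holds.
\begin{enumerate}
\item[(a)] No linear closed loop is exponentially stable.
\item[(b)] Let $(\delta_n)_{n\ge1}$ be positive and non-increasing. A passive closed loop with $i\R\subset\rho(\A)$ and
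\begin{equation}\label{profile}
\sup_{|s|\le\omega_n}\|(is-\A)^{-1}\|\lesssim\delta_n^{-1},\qquad n\ge1,
\end{equation}
exists if and only if $\sum_n\delta_n^2<\infty$.
\item[(c)] Let $\alpha>0$. A passive closed loop with $\|e^{t\A}(1-\A)^{-1}\|=O(t^{-\alpha})$ exists if and only if $\alpha<4$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) For large $n$ we have $\Gamma_{n1}\ge b_1/(b_n\omega_n)\gtrsim1$. So $\Gamma$ is unbounded, and Theorem \ref{T3} applies.

\emph{(b), necessity.} Let $\A$ satisfy \eqref{profile}. The function $F(\lambda)=\ip{(\lambda-\A)^{-1}e_n}{e_n}$ is analytic on the closed right half-plane and has nonnegative real part there. Moreover $\lambda F(\lambda)\to1$ as $\lambda\to+\infty$. By the Herglotz representation,
\[
\varrho_n(s)=\pi^{-1}\re\ip{(is-\A)^{-1}e_n}{e_n}
\]
is a probability density on $\R$.

For fixed $s$, the map $Z\mapsto(\re\ip{(is-\A)^{-1}Z}{Z})^{1/2}$ is a seminorm. It vanishes at $Z=(is-S)w$ for every $w\in D(S)$. Taking $w=e_n/b_n-e_1/b_1$, we conclude that
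\begin{equation}\label{dens}
b_1^2(s-\omega_n)^2\varrho_n(s)=b_n^2(s-\omega_1)^2\varrho_1(s).
\end{equation}
By Lemma \ref{spec} there is $c>0$ such that, for large $n$, the intervals $I_n=[\omega_n-cn,\omega_n+cn]$ are disjoint and $I_n\subset[0,\omega_{n+1}]$.

Outside $I_n$ we have $|s-\omega_1|\lesssim n|s-\omega_n|$, so \eqref{dens} gives $\varrho_n\lesssim n^{-2}\varrho_1$ there. On $I_n$ we have $\varrho_n\lesssim\delta_{n+1}^{-1}$ by \eqref{profile}. So, for a small fixed $\varepsilon>0$, the set $\{|s-\omega_n|\le\varepsilon\delta_{n+1}\}$ carries $\varrho_n$-mass at most $\frac14$.

For large $n$, the rest of $I_n$ therefore carries mass at least $\frac12$. On that set \eqref{dens} gives $\varrho_n\lesssim\delta_{n+1}^{-2}\varrho_1$. Thus $\delta_{n+1}^2\lesssim\int_{I_n}\varrho_1\,ds$, and the right-hand side is summable.

\emph{(b), sufficiency.} Choose $\kappa\in\mathbb N$ such that $\omega_l\ge2\omega_n$ whenever $l>\kappa n$. Put $\tilde\delta_l=\varepsilon\delta_{\lceil|l|/\kappa\rceil}$ and $\Delta=\operatorname{diag}(\tilde\delta_l)$. Define $Q$ by \eqref{Qd} with $\tilde\delta$ in place of $\delta$. By Lemma \ref{spec} and \eqref{sums}, its Hilbert-Schmidt norm satisfies
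\[
\|Q\|_{HS}^2\lesssim\sum_n\frac{\tilde\delta_n^2}{b_n^2}\sum_{l\ne n}\frac{b_l^2}{(\omega_n-\omega_l)^2}
\lesssim\sum_n\tilde\delta_n^2\lesssim\varepsilon^2 .
\]
We fix $\varepsilon$ so small that \eqref{QD} holds, and let $\A$ be the passive closed loop \eqref{casc}.

Let $|s|\le\omega_n$ and $(is-\A)Z=g$, with $Z=(z^+,z^-)$. The first row of \eqref{casc} gives $\|\Delta^{1/2}z^+\|^2\le\|g\|\|Z\|$. Together with \eqref{diss} this yields
\begin{equation}\label{eta}
\eta:=\|g\|+\|\Delta^{1/2}z^+\|+\|\Delta^{1/2}z^-\|\lesssim\|g\|+(\|g\|\|Z\|)^{1/2}.
\end{equation}
Also $\|(is-A_\pm)z^\pm\|\lesssim\eta$. Fix one sign and put $\xi=P_\pm z^\pm$. The identity \eqref{green} holds for $A_\pm\supset S_\pm$ in $\HH_\pm$. It gives, for $w\in D(S)$,
\[
\ip{(is-A_0)\xi}{w}=\ip{P_\pm(is-A_\pm)z^\pm\mp\Delta z^\pm}{w}.
\]
So there are $f\in\C$ and $\tilde g\in\HH$ with $\|\tilde g\|\lesssim\eta$ and
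\[
i(s-\omega_l)\xi_l=b_lf+\tilde g_l\qquad\text{for all }l .
\]
The equation for $l=1$ shows that $|f|\lesssim\omega_n\|z^\pm\|+\eta$.

Let $\Pi$ be the orthogonal projection of $\HH$ onto the modes $|l|>\kappa n$. For these modes $|s-\omega_l|\ge\omega_n$. Hence
\[
\|\Pi\xi\|\lesssim\Big(\sum_{|l|>\kappa n}b_l^2\Big)^{1/2}\|z^\pm\|+\eta .
\]
Since $z^\pm=2\xi\mp2Qz^\pm$, we have $\|\Pi z^\pm\|\le2\|\Pi\xi\|+\frac12\|z^\pm\|$. For the remaining modes, $\|(1-\Pi)z^\pm\|\lesssim\delta_n^{-1/2}\eta$.

For large $n$ the sum of the $b_l^2$ above is small, and we obtain $\|Z\|\lesssim\delta_n^{-1/2}\eta$. With \eqref{eta} this gives $\|Z\|\lesssim\delta_n^{-1}\|g\|$. For the generator of a contraction semigroup, every spectral point on $i\R$ is an approximate eigenvalue. So $i\R\subset\rho(\A)$, and \eqref{profile} holds for large $n$, hence for all $n$.

(c) For a contraction semigroup on a Hilbert space, $\|e^{t\A}(1-\A)^{-1}\|=O(t^{-\alpha})$ holds if and only if $i\R\subset\rho(\A)$ and $\|(is-\A)^{-1}\|=O(|s|^{1/\alpha})$ as $|s|\to\infty$ \cite{BD,BT}. This is \eqref{profile} with $\delta_n=n^{-2/\alpha}$, which is square summable exactly for $\alpha<4$.
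\end{proof}

\section{Appendix A}

\begin{proof}[\textbf{Proof of Lemma \ref{spec}}]
(a) If $\varphi(L)=\varphi'(L)=0$, then all Cauchy data at $x=L$ vanish by \eqref{ev}, and $\varphi=0$.

Now let $k_2=0$ and $\varphi'(L)=0$. We may assume $\varphi(L)=1$. As functions of $L-x$, the four quantities $\varphi$, $-\varphi'$, $\Lambda\varphi''$, $-(\Lambda\varphi'')'$ solve a linear first order system with nonnegative coefficients. Their initial values are $1,0,0,M\omega^2$. So they stay nonnegative, and $\varphi(0)\ge1$. This contradicts $\varphi(0)=0$.

(b) Put $\omega=\tau^2$, $\theta=(\mu/\Lambda)^{1/4}$, $\xi(x)=\int_0^x\theta$, and $h=\xi(L)$. We use Birkhoff's asymptotic solutions (\cite[\S4]{Nai}, \cite[Lemma 2.1]{MA}), written in the variable $x$. For large $\tau>0$, the differential equation in \eqref{ev} has a fundamental system $\chi_\kappa$, $\kappa\in\{\pm1,\pm i\}$, with
\[
\chi_\kappa^{(k)}(x)=g(x)\big(\kappa\tau\theta(x)\big)^ke^{\kappa\tau\xi(x)}\big(1+O(\tau^{-1})\big),\qquad k=0,\dots,3,
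\]
uniformly in $x$. Here $g>0$ is continuous and independent of $\tau$. Hence a suitable multiple $\varphi$ of any eigenfunction satisfies
\[
\varphi^{(k)}=g\,(\tau\theta)^k\big[\Psi^{(k)}(\tau\xi)+O(\tau^{-1})\big],\qquad k=0,\dots,3,
\]
where
\[
\Psi(t)=C_1\cos t+C_2\sin t+C_3e^{-t}+C_4e^{t-\tau h},\qquad \sum|C_i|^2=1 .
\]
The tip conditions give $\varphi(L)=O(\tau^{-1})$ and $\varphi'(L)=O(\tau^{-2})$. So $\Psi$ and $\Psi'$ are $O(\tau^{-1})$ at both $t=0$ and $t=\tau h$. Up to errors $O(\tau^{-1})$, these four conditions say
\[
C_2=C_3=-C_1,\qquad C_3\cos\tau h=0,\qquad C_4=-C_3\sin\tau h .
\]
It follows that $|C_3|$ and $|C_4|$ tend to $\frac12$, and that $\tau h=(\ell+\frac12)\pi+O(\tau^{-1})$ for an integer $\ell$. Moreover,
\[
\varphi=C_3\,g\cdot(\sin-\cos)\big((\ell+\tfrac12)\pi\xi/h\big)+o(1)\quad\text{in }L^2(0,L).
\]
Thus $\|\varphi\|_H\asymp1$, and two $H$-orthogonal eigenfunctions cannot belong to the same large $\ell$. Therefore $\sqrt{\omega_{n+1}}-\sqrt{\omega_n}\ge\pi/(2h)$ for large $n$. This gives $\omega_n\gtrsim n^2$ and the gap estimate. The bound $\omega_n\lesssim n^2$ follows from the min-max principle, applied with $n$ disjoint bumps of width $L/n$.

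Finally, $\Psi''(\tau h)$ and $\Psi'''(\tau h)$ both equal $2C_4+O(\tau^{-1})$. So $|(\Lambda\varphi'')(L)|\asymp\tau^2$ and $|(\Lambda\varphi'')'(L)|\asymp\tau^3$. The tip conditions now give $|\varphi'(L)|\asymp\tau^{-2}$ and $|\varphi(L)|\asymp\tau^{-1}$.
\end{proof}

\section{Appendix B}

\begin{proof}[\textbf{Proof of Lemma \ref{res}}]
Spectral points of $\A_N$ on $i\R$ are approximate eigenvalues, so it suffices to bound $is-\A_N$ uniformly from below. Suppose that this fails. Then there are sequences of indices $N$, real numbers $s$ with $|s|\le\omega_N$, and unit vectors $Z=(z,r,p)\in D(\A_N)$ such that $(is-\A_N)Z\to0$. We suppress the sequence index and pass to subsequences freely. By complex conjugation we may take $s\ge0$. All sums over $j$ are restricted to $j\le N$.

Taking real parts gives $\ip{\mathcal D_NZ}{Z}\to0$. Hence $\mathcal D_NZ\to0$, and
\[
(\tilde z,\tilde r,\tilde p):=(is-\A_N^0)Z\to0 .
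\]
Since $\|(\A_N^0)^{-1}\|\lesssim1$, we have $s\gtrsim1$. Put $y=B_2^*z$, $\rho_j=p_j-y$, and $\epsilon_j=\nu_j|\tilde r_j|+|\tilde p_j|$. Then
\begin{equation}\label{B1}
\sum_jm_j(|\rho_j|^2+\epsilon_j^2)\to0,\qquad \|\tilde z\|\to0,\qquad d_1B_1^*z\to0 .
\end{equation}
By \eqref{A0N},
\begin{gather}
is\,r_j=\rho_j+\tilde r_j,\qquad is\,p_j=-\nu_j^2r_j+\tilde p_j,\label{B2}\\
(is-A_0)z=B_2f+\tilde z,\qquad f=-\sum_jm_j(is\,p_j-\tilde p_j).\label{B3}
\end{gather}
Eliminating $r_j$ from \eqref{B2} gives
\begin{equation}\label{B4}
|(\nu_j^2-s^2)\rho_j-s^2y|=|(\nu_j^2-s^2)p_j-\nu_j^2y|\le(s+\nu_j)\epsilon_j .
\end{equation}

\emph{Step 1: the energy of the dampers tends to zero.} By \eqref{B4} with $j=1$ we have $y\to0$. Hence $\sum m_j|p_j|^2\to0$. By \eqref{B2},
\[
\nu_j|r_j|\le|\rho_j|+|\tilde r_j|\quad\text{if }\nu_j\le s,\qquad
\nu_j|r_j|\le|p_j|+|\tilde p_j|/\nu_j\quad\text{if }\nu_j>s .
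\]
So $\sum m_j\nu_j^2|r_j|^2\to0$ as well. Consequently $\|z\|\to1$, and $f=o(s)$ by \eqref{B3}.

\emph{Step 2: bounded frequencies.} If $s$ stays bounded, then $f\to0$ and $z$ is bounded in $D(A_0)$. By compactness, $z$ converges to an eigenvector of $A_0$. The corresponding eigenfunction satisfies $\varphi(L)=0$ and $d_1\varphi'(L)=0$. This contradicts the assumption of Theorem \ref{T1} or Lemma \ref{spec}(a). Hence $s\to\infty$.

\emph{Step 3: a sharper bound on the force.} Let $\omega_n$ be the eigenfrequency closest to $s$. Since $s\le\omega_N$, we may take $n\le N$, so the $n$-th damper is present. We have $n\to\infty$ and $s\asymp n^2$. By Lemma \ref{spec} and \eqref{tuning},
\begin{equation}\label{B5}
|s-\omega_j|\gtrsim|n^2-j^2|,\qquad|s-\nu_j|\gtrsim|n^2-j^2|\qquad(j\ge1,\ j\ne n),
\end{equation}
and $|s-\omega_{-j}|\gtrsim n^2+j^2$ for all $j\ge1$.

For $j\ne n$, \eqref{B4} gives $|p_j|\le(\nu_j|y|+\epsilon_j)/|s-\nu_j|$. We use $m_j\nu_j\lesssim1$, the Cauchy-Schwarz inequality, and \eqref{sums} to obtain
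\[
\sum_{j\ne n}m_j|p_j|\lesssim\frac{\log n}{n}|y|+\frac1{n^2}\Big(\sum_jm_j\epsilon_j^2\Big)^{1/2}=o(|y|)+o(n^{-2}).
\]
The resonant damper contributes $m_n|p_n|\le m_n|y|+m_n|\rho_n|=o(|y|)+o(n^{-1})$. Hence, by \eqref{B3},
\begin{equation}\label{B6}
f=o(n^2|y|+n).
\end{equation}

\emph{Step 4: the beam is in its $n$-th mode.} Let $b_l=B_2^*e_l\in\R$, so that $|b_l|\lesssim|l|^{-1}$ and $|b_n|\asymp n^{-1}$. In the basis $(e_l)$ we have
\begin{equation}\label{B7}
i(s-\omega_l)z_l=b_lf+\tilde z_l,\qquad y=\sum_lb_lz_l .
\end{equation}
By \eqref{B5}, \eqref{sums}, and $f=o(n^2)$,
\[
\sum_{l\ne n}|z_l|^2\lesssim n^{-4}|f|^2+\|\tilde z\|^2\to0 .
\]
So $|z_n|\to1$. In the same way, and using \eqref{B6},
\[
|y-b_nz_n|\le\sum_{l\ne n}\frac{b_l^2|f|+|b_l||\tilde z_l|}{|s-\omega_l|}
\lesssim\frac{|f|+\|\tilde z\|}{n^2}=o(|y|+n^{-1}).
\]
Therefore $|y|\asymp n^{-1}$, and \eqref{B6} becomes $f=o(n)$. Now \eqref{B7} with $l=n$ shows that $s-\omega_n\to0$.

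\emph{Step 5: resonance.} By Step 4 and \eqref{tuning}, $|s-\nu_n|\lesssim1$. So \eqref{B4} with $j=n$ gives $s|y|\lesssim|\rho_n|+\epsilon_n$. By \eqref{B1} this implies $\sqrt{m_n}\,s|y|\to0$. But
\[
\sqrt{m_n}\,s|y|\asymp n^{-1}\cdot n^2\cdot n^{-1}=1 .
\]
This contradiction proves the lemma.
\end{proof}

\end{document}
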